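\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,open={[},close={]}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ones}{\mathbf{1}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Threshold Equilibria and Their Stability\\ in Peer Prediction, from One Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When agents observe real-valued signals but submit binary reports, a peer prediction mechanism can sustain only certain reporting thresholds.
Frongillo, Kash, and Monroe characterized these thresholds and determined which of them are stable, using one argument for equilibrium and another for stability.
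We derive both theorems from a two-sentence lemma, by the same substitution.
The proof does not solve for a best response or divide into cases, and it uses monotonicity of beliefs only to know that some threshold is a best response.
It applies unchanged to Output Agreement, the Dasgupta-Ghosh mechanism, and the Robust Bayesian Truth Serum.
A short identity then reduces the Determinant Mutual Information mechanism to Dasgupta-Ghosh.
\end{abstract}

\section{Introduction}

A \emph{peer prediction} mechanism pays an agent by comparing their report with the reports of others.
The agent usually knows more than the report can express: a grader forms a detailed opinion of an essay, but may only mark it $H$ (high) or $L$ (low).
\citet{fkm}, henceforth FKM, model the opinion as a real number, which the agent converts to a report using a threshold.
Their main result says which thresholds are equilibria, and which equilibria are stable when the threshold drifts toward its best response.

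We give a simpler proof of this result.
Both of its parts are decided by the agent whose signal equals the current threshold.
If that agent strictly prefers one report, then every best-response threshold lies strictly on the corresponding side.

\subsection{Motivating example: Output Agreement (OA)}

OA pays $1$ when an agent's report matches a peer's, and $0$ otherwise \citep{vonahn}.
Let the two signals be jointly Gaussian, with mean $0$, variance $1$, and correlation $1/2$.
Suppose the peer reports $L$ on signals up to $\tau=1$.

An agent with signal $1$ has posterior median $1/2$ for the peer's signal, and so strictly prefers $L$.
By continuity, so does an agent with a slightly higher signal.
A best-response threshold must therefore exceed $1$.
This one fact shows both that $\tau=1$ is not an equilibrium and that the threshold moves upward from there.
We never had to find the best response.

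\subsection{Results}

We take the main result of FKM to be the two theorems in the body of their paper: the equilibrium characterization (their Theorem~1) and the stability criterion (their Theorem~2).
They prove the first by comparing one-sided limits.
For the second they add a proposition that solves an indifference equation for the best response, and then use strict monotonicity to locate the solution in each of three cases.
They repeat these steps for the Dasgupta-Ghosh mechanism (DG), and repeat the limit argument for the Robust Bayesian Truth Serum (RBTS).

In \S~\ref{sec:oa} we replace these steps by Lemma~\ref{lem:sign}.
The original proof of Theorem~1 is already short, and the saving on that theorem alone is small.
The main saving is that stability no longer needs an argument of its own, and neither do DG and RBTS.
The hypotheses also become weaker, since any threshold best response will do, whether or not it is unique or finite.

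In \S~\ref{sec:other} we recover FKM's corresponding theorems for DG, RBTS, and the Determinant Mutual Information mechanism (DMI).
We also obtain a general stability criterion for RBTS, whose dynamics they derive only for Gaussian signals.
For DMI we allow a larger class of deviations.

\subsection{Related Work}

The closest work is FKM, to whom the model and the theorems reproved here are due.
They too examine the agent at the threshold, in their proof of stability.
Stability was earlier used to select among peer prediction equilibria by \citet{replicator}.

The underlying ideas are standard in the study of Bayesian games.
Indifference of the marginal type determines cutoff equilibria in voting \citep{duggan} and in global games \citep{morris}.
The link between single crossing and monotone best responses comes from \citet{milgrom} and \citet{athey}.
\citet{beggs} studies learning rules that move a threshold according to the payoffs at nearby signals.
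We claim no novelty for these ideas; our contribution is the shorter derivation.

For DMI we use the multiplicativity of the determinant, as does \citet{kong}, together with the covariance form of the DG payoff from \citet{informed}.
Deviations that coordinate reports across tasks are studied by FKM and by \citet{joint}, and we do not consider them.
None of our proofs relies on a result from these papers.

\section{Output Agreement}\label{sec:oa}

\subsection{Model}

An agent and a peer receive real signals $X$ and $X'$ with a symmetric joint distribution and marginal CDF $F$.
Let $\beta(x)$ be the posterior distribution of $X'$ given $X=x$, and write
\[
P(\tau;x)=\Pr[X'\le\tau\mid X=x],\qquad G(\tau)=P(\tau;\tau).
\]
The \emph{threshold} $s\in[-\infty,\infty]$ is the strategy that reports $L$ when $x\le s$ and $H$ when $x>s$.

Suppose the peer uses threshold $\tau$.
At signal $x$, report $L$ earns $P(\tau;x)$ in expectation and report $H$ earns $1-P(\tau;x)$.
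The difference is twice the \emph{gain}
\[
g_\tau(x)=P(\tau;x)-\tfrac12 .
\]

\begin{definition}
A threshold $s$ is a \emph{best response} to $\tau$ if it selects an optimal report at every signal, that is,
\begin{equation}\label{eq:br}
g_\tau\ge0\ \text{ on }(-\infty,s]\qquad\text{and}\qquad g_\tau\le0\ \text{ on }(s,\infty).
\end{equation}
A \emph{threshold equilibrium} is a threshold that is a best response to itself.
\end{definition}

A best response is thus optimal among all strategies, including those that are not thresholds.
The uninformative thresholds $\pm\infty$ are equilibria, since $g_{\pm\infty}\equiv\pm\frac12$.

We call a function \emph{single crossing} if its sign, in $\{-1,0,1\}$, is nonincreasing.
This includes all nonincreasing functions, and all functions that are positive before one zero and negative after it.\footnote{FKM use the term without defining it, and their proof identifies the given zero with the crossing. That is necessary: if $g_\tau$ merely touches zero at $\tau$ and changes sign elsewhere, then \eqref{eq:br} fails for $s=\tau$.}

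\subsection{Equilibrium Characterization}

\begin{lemma}\label{lem:sign}
Let $g_\tau$ be continuous and let $s$ be a best response to $\tau$. Then for every real $x$,
\[
g_\tau(x)>0\ \Longrightarrow\ s>x,\qquad\qquad g_\tau(x)<0\ \Longrightarrow\ s<x .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:br}, $\{g_\tau<0\}\subseteq(s,\infty)$ and $\{g_\tau>0\}\subseteq(-\infty,s]$.
The set $\{g_\tau>0\}$ is open, so it lies in $(-\infty,s)$.
\end{proof}

Both theorems come from setting $x=\tau$.

\begin{theorem}[FKM, Theorem 1]\label{thm:eq}
Fix a finite $\tau$ for which $P(\tau;\cdot)$ is continuous.
For $\tau$ to be a threshold equilibrium of OA, it is necessary that $G(\tau)=\frac12$.
This is also sufficient if (a) $P(\tau;\cdot)$ is nonincreasing, or (b) $P(\tau;\cdot)-\frac12$ is single crossing.
\end{theorem}

\begin{proof}
For necessity, take $x=s=\tau$ in Lemma~\ref{lem:sign}: both conclusions are false, so $g_\tau(\tau)=0$.
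For sufficiency, the sign of $g_\tau$ is nonincreasing and vanishes at $\tau$, which gives \eqref{eq:br} with $s=\tau$.
\end{proof}

\subsection{Dynamics}

FKM let the threshold evolve by
\[
\dot\tau=\hat\tau-\tau,
\]
where $\hat\tau$ is a best response to $\tau$.
They assume that every $P(\tau;\cdot)$ is continuous and strictly decreasing.
A best response then exists.
Indeed, for any continuous single-crossing $g_\tau$, the threshold $\sup\{x:g_\tau(x)>0\}$ satisfies \eqref{eq:br}, with $\sup\emptyset=-\infty$.
It may be infinite, in which case we use only the sign of $\hat\tau-\tau$.

\begin{definition}\label{def:stable}
A finite equilibrium $\tau^*$ is \emph{stable} if $\hat\tau-\tau$ has the sign of $\tau^*-\tau$ for all $\tau\ne\tau^*$ near $\tau^*$.
It is \emph{unstable} if $\hat\tau-\tau$ has the opposite sign for all such $\tau$.
\end{definition}

This is the property that FKM's proof establishes.
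They describe it in words as return to, or divergence from, the equilibrium, but their proof stops at the direction of motion.
In \S~\ref{app:conv} we also prove return and divergence, for posteriors without atoms.

We call $G$ \emph{strictly increasing at} $\tau^*$ if $G(\tau)-G(\tau^*)$ has the sign of $\tau-\tau^*$ near $\tau^*$, and \emph{strictly decreasing at} $\tau^*$ if it has the opposite sign.
Strict monotonicity on a neighborhood is enough, as is a nonzero derivative.

\begin{theorem}[FKM, Theorem 2, with a weaker hypothesis]\label{thm:dyn}
For each finite $\tau$, let $P(\tau;\cdot)$ be continuous and let $\hat\tau$ be any best response to $\tau$.
A finite threshold equilibrium $\tau^*$ of OA is unstable if $G$ is strictly increasing at $\tau^*$, and stable if $G$ is strictly decreasing at $\tau^*$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:eq}, $g_\tau(\tau)=G(\tau)-G(\tau^*)$.
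By Lemma~\ref{lem:sign} with $x=\tau$ and $s=\hat\tau$, whenever this number is nonzero, $\hat\tau-\tau$ has the same sign.
\end{proof}

This completes the proof of the main result.
The rest of the paper applies it to examples and other mechanisms.

\subsection{A Gaussian Model}\label{sec:gauss}

FKM's running example has centered, jointly Gaussian signals with correlation $\rho\in(0,1)$.
Rescale them to variance $1$.
For $r\in[0,1)$, put
\[
P_r(\tau;x)=\Phi\!\left(\frac{\tau-rx}{\sqrt{1-r^2}}\right),\qquad c(r)=\sqrt{\frac{1-r}{1+r}},
\]
where $\Phi$ is the standard normal CDF.
Then $P=P_\rho$ and $P_r(\tau;\tau)=\Phi(c(r)\tau)$.

\begin{corollary}
For Gaussian signals, $0$ is the only finite threshold equilibrium of OA, and it is unstable.
\end{corollary}

\begin{proof}
Each $P_\rho(\tau;\cdot)$ is continuous and decreasing.
The function $G(\tau)=\Phi(c(\rho)\tau)$ is strictly increasing, with $G(0)=\frac12$.
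Apply Theorems~\ref{thm:eq} and~\ref{thm:dyn}.
\end{proof}

\section{Other Binary-Report Mechanisms}\label{sec:other}

Say that a mechanism has \emph{gain} $g_\tau$ if, against peers using $\tau$, the expected payment for $L$ minus that for $H$ at signal $x$ is a positive multiple of $g_\tau(x)$.
Best responses are again described by \eqref{eq:br}, so Lemma~\ref{lem:sign} applies.
Write $D(\tau)=g_\tau(\tau)$.
The two proofs above, with $D$ in place of $G-\frac12$, give the following.

\begin{theorem}\label{thm:general}
Consider a mechanism with gain $g_\tau$.
\begin{enumerate}
\item[(i)] Let $\tau$ be finite and $g_\tau$ continuous. If $\tau$ is a threshold equilibrium then $D(\tau)=0$. The converse holds when $g_\tau$ is single crossing.
\item[(ii)] For each finite $\tau$, let $g_\tau$ be continuous and let $\hat\tau$ be any best response. A finite threshold equilibrium is unstable if $D$ is strictly increasing at it, and stable if $D$ is strictly decreasing at it.
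\end{enumerate}
\end{theorem}

It remains to compute the gains.

\subsection{Dasgupta-Ghosh}

DG \citep{dg} subtracts from the OA payment an indicator of agreement with a peer's report on an independent task.
The expected penalty is $F(\tau)$ for $L$ and $1-F(\tau)$ for $H$.
Hence
\[
g_\tau(x)=P(\tau;x)-F(\tau),\qquad D=G-F,
\]
and Theorem~\ref{thm:general} gives FKM's Theorems~4 and~5.\footnote{The statement of their Theorem~5 says ``stable'' in both cases. Its proof shows that the increasing case is unstable, as here.}

\subsection{Robust Bayesian Truth Serum}

In RBTS \citep{rbts}, each agent also reports a probability that a peer says $H$.
It is scored by the proper rule $S(p,r)=2p\,\ones[r=H]-p^2$, so a peer $j$ reports $p_j=1-P(\tau;X_j)$.
The binary report earns $S(p_j-\delta,r_k)$ if it is $L$ and $S(p_j+\delta,r_k)$ if it is $H$.
Here $r_k$ is the report of another peer and $\delta>0$ is a constant.

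The difference of these payments is $4\delta\,(p_j-\ones[r_k=H])$.
Let $\bar P(\tau;x)=\E_{x'\sim\beta(x)}P(\tau;x')$ and $Q(\tau)=\bar P(\tau;\tau)$.
Taking expectations gives
\[
g_\tau(x)=P(\tau;x)-\bar P(\tau;x),\qquad D=G-Q.
\]
This gain is continuous when $P(\tau;\cdot)$ is continuous and $\beta$ is weakly continuous.
Theorem~\ref{thm:general}(i) then gives FKM's Theorem~7, and part (ii) adds the stability criterion.

\begin{corollary}
For Gaussian signals, $0$ is the only finite threshold equilibrium of DG and of RBTS, and it is stable in both.
\end{corollary}

\begin{proof}
In the notation of \S~\ref{sec:gauss}, $F=P_0$.
Also $\bar P=P_{\rho^2}$, since two posterior steps from $x$ give the law $N(\rho^2x,1-\rho^4)$.
Both gains therefore have the form $P_\rho-P_r$ with $r<\rho$.
Such a gain has the sign of an affine function of $x$ with slope $r/\sqrt{1-r^2}-\rho/\sqrt{1-\rho^2}<0$, so it is single crossing.
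Since $c(\rho)<c(r)$, the function $D(\tau)=\Phi(c(\rho)\tau)-\Phi(c(r)\tau)$ has the sign of $-\tau$.
Apply Theorem~\ref{thm:general}.
\end{proof}

\subsection{Determinant Mutual Information}

DMI \citep{kong} uses four i.i.d.\ tasks and pays $\det M_{12}\det M_{34}$.
Here $M_{tu}$ is the $2\times2$ matrix counting the pairs of reports on tasks $t$ and $u$.
Let $a_t$ and $b_t$ indicate that the agent and the peer, respectively, report $L$ on task $t$.
Then
\[
M_{12}=\begin{pmatrix}1-a_1&1-a_2\\a_1&a_2\end{pmatrix}\begin{pmatrix}1-b_1&b_1\\1-b_2&b_2\end{pmatrix},
\qquad\text{so}\qquad \det M_{12}=(a_1-a_2)(b_1-b_2).
\]

Let the peer use $\tau$ on every task, and let $g_\tau$ be the DG gain.
Let the agent apply an arbitrary measurable strategy to each task separately, and put
\[
C_t=\operatorname{Cov}(a_t,b_t)=\E[a_t\,g_\tau(X_t)].
\]
The tasks are independent and $\E b_t=F(\tau)$ for all $t$, so expanding the determinant gives $\E\det M_{12}=C_1+C_2$.
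The expected payment is therefore
\begin{equation}\label{eq:dmi}
(C_1+C_2)(C_3+C_4).
\end{equation}
In particular, using threshold $s$ on every task earns $4h(s)^2$, where $h(s)=\int_{(-\infty,s]}g_\tau\,dF$.

\begin{theorem}\label{thm:dmi}
Let $\tau$ be finite.
\begin{enumerate}
\item[(i)] Suppose $P(\tau;\cdot)$ is continuous at $\tau$, and $F$ has a density that is continuous and positive at $\tau$. If $s=\tau$ maximizes the payment among thresholds used on every task, then $G(\tau)=F(\tau)$.
\item[(ii)] Suppose $h$ is nondecreasing up to $\tau$ and nonincreasing afterward, as holds when $\tau$ is a DG equilibrium. Then no choice of four per-task strategies earns more against $\tau$ than $\tau$ does.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), if $g_\tau(\tau)\neq0$ then $h$ is strictly monotone near $\tau$, so $h^2$ has no maximum at $\tau$.

For (ii), the hypothesis says that $F$-almost everywhere, $g_\tau\ge0$ up to $\tau$ and $g_\tau\le0$ afterward.
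Since $\int g_\tau\,dF=0$, the positive and negative parts of $g_\tau$ each have integral $h(\tau)$.
Thus $|C_t|\le h(\tau)$ for every $t$, and \eqref{eq:dmi} is at most $4h(\tau)^2$.
\end{proof}

This recovers FKM's Theorem~8, with two implicit assumptions made explicit: their first-order condition uses continuity of $P(\tau;\cdot)$ at $\tau$, and their sufficiency proof takes the stationary point of $h$ to be its peak.
For these equilibria, part (ii) also answers the question in their Appendix~D.3: neither a non-threshold strategy nor four different thresholds can be profitable.
The same bound shows that every DG best response is a DMI best response, so the DG dynamics carry over.

\section{Discussion}

For each mechanism with a gain function, the sign of $D(\tau)$ gives the direction in which the threshold moves.
Equilibria occur only where $D$ vanishes, and the direction in which $D$ crosses zero decides their stability.
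Monotonicity of beliefs serves only to make thresholds optimal among all strategies.

We have not revisited FKM's numerical results, their finite-signal model, or their analysis of Correlated Agreement.
With several thresholds, the sign of each coordinate's velocity no longer determines stability, so that setting needs a further idea.

\appendix

\section{Omitted Results for Dynamics}\label{app:conv}

The direction of motion does not by itself imply convergence, because a trajectory could stall at a discontinuity of $\hat\tau$.
FKM do not address this possibility.
We rule it out when $g_\tau(x)$ is also continuous in $\tau$, and we make no convergence claim otherwise.

For OA, DG, and RBTS, this continuity holds when the posteriors have no atoms.
Under FKM's hypothesis that each $P(\tau;\cdot)$ is continuous and decreasing, it is automatic if $F$ is continuous and strictly increasing.
To see this, fix $\ell$.
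The functions $P(\ell-;\cdot)$ and $P(\ell;\cdot)$ agree $F$-almost everywhere, and hence on a dense set.
The first is monotone and the second is continuous, so they agree everywhere.

A \emph{trajectory} is a differentiable function $\tau:[0,\infty)\to\reals$ such that $\tau(t)+\dot\tau(t)$ is a best response to $\tau(t)$ for all $t$.

\begin{proposition}
Let $g_\tau(x)$ be continuous in each variable separately, and let $I$ be a compact interval centered at $\tau^*$.
If $D(\tau)$ has the sign of $\tau^*-\tau$ on $I$, then every trajectory starting in the interior of $I$ converges to $\tau^*$.
If $D(\tau)$ has the sign of $\tau-\tau^*$ on $I$, then every trajectory starting in $I\setminus\{\tau^*\}$ leaves $I$.
\end{proposition}

\begin{proof}
We first show that a trajectory cannot converge to a point $\ell$ with $D(\ell)>0$; the case $D(\ell)<0$ is symmetric.
Choose $y>\ell$ with $g_\ell(y)>0$.
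For large $t$ we would have $g_{\tau(t)}(y)>0$, so Lemma~\ref{lem:sign} would give $\dot\tau(t)>y-\tau(t)\to y-\ell>0$.
This is impossible for a convergent trajectory.

By Lemma~\ref{lem:sign}, while the trajectory is in $I$, the distance $|\tau(t)-\tau^*|$ is nonincreasing in the first case and nondecreasing in the second.
A trajectory that stays in $I$ therefore converges, and by the previous paragraph its limit is $\tau^*$.
In the first case the trajectory does stay in $I$.
In the second it cannot, because its distance from $\tau^*$ starts positive and never decreases.
\end{proof}

\end{document}
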